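# Sharp wave-particle duality for which-way markers of any dimension and spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The duality relation $V^2+D^2\le1$ between fringe visibility $V$ and path distinguishability $D$ ignores how mixed the which-way marker is. We derive the optimal relation for a marker of any finite dimension with any given eigenvalues, in a two-path interferometer of any asymmetry. The bound is attained at every visibility. For a symmetric interferometer it implies $D^2\le s^2(1-V^2)$ with an explicit, optimal constant $s$. In that case we also find the smallest possible distinguishability, and thereby sharp limits on how much of a quantum erasure is non-erasing.

---

The trade-off between interference and which-way (WW) information has been studied quantitatively since the work of Wootters and Zurek [1]. Its standard form, Eq. (1) below, is due to Jaeger, Shimony, and Vaidman [2] and to Englert [3]. Schwindt, Kwiat, and Englert [4] tested it with photon polarization as the which-way marker (WWM). Pure markers reached the limit, mixed markers fell well short of it, and fringes could be recovered even when the marker held no WW information. Here we determine the limit that actually applies to a mixed marker.

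The wave aspect is measured by the *Visibility* $V$. The particle aspect is measured by the *Knowledge* $K=2L-1$, where $L$ is the probability of guessing the way correctly after a measurement on the WWM. The best measurement gives the *Distinguishability* $D=\max K$, and guessing without a measurement gives the *Predictability* $P$. Then [2,3]

$$V^2+D^2\le1 .\tag{1}$$

Several refinements of Eq. (1) address mixed markers. Martínez-Linares and Harmin [5] separated the contribution of the marker from that of $P$, and Martínez-Linares [6] showed that the resulting inequality can be stronger than Eq. (1) for two-level markers. Liu *et al.* [7] obtained a correction that depends on the particular coupling and measurement. Abe and Edamatsu [8] restored equality by counting the information held in a purifying environment. Siddiqui [9] found the attainable pairs $(V,D)$ for a two-level marker with fixed coupling and noise. To our knowledge, the best trade-off allowed by a given marker state has not been found beyond two levels.

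Let the initial state of the WWM have eigenvalues $\lambda_1\ge\dots\ge\lambda_d$, with $d\ge2$. Pair each index $j$ with $j'=d+1-j$, and put

$$S_j=\lambda_j+\lambda_{j'},\qquad \Delta_j=\lambda_j-\lambda_{j'},\qquad m_k=1-\sum_{j\le k}S_j .\tag{2}$$

Write $P=\sin\theta_0$ with $0\le\theta_0<\pi/2$. For an integer $0\le k\le d/2$ and angles $\theta_1,\dots,\theta_k\in[\theta_0,\pi/2]$, define

$$\mathcal V(k,\theta)=m_k\cos\theta_0+\sum_{j\le k}S_j\cos\theta_j,\qquad
\mathcal D(k,\theta)=m_k\sin\theta_0+\sum_{j\le k}\Delta_j\sin\theta_j .\tag{3}$$

Our main result is the *Spectral Duality Relation*: every unitary coupling of the marker to the way obeys

$$K\le D\le D_{\max}(V)\equiv\max\{\mathcal D(k,\theta):\ \mathcal V(k,\theta)\ge V\},\tag{4}$$

and for every $V\in[0,\cos\theta_0]$ some coupling gives $D=D_{\max}(V)$. No upper bound on $D$ in terms of $V$, $P$, and the initial marker state can therefore be stronger. The maximization is carried out in Eq. (17). For $P=0$, a simple consequence is

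$$D^2\le s^2(1-V^2),\qquad s^2=\sum_{j\le d/2}\frac{(\lambda_j-\lambda_{j'})^2}{\lambda_j+\lambda_{j'}} ,\tag{5}$$

and the constant $s$ cannot be lowered. Pairs with $S_j=0$ are omitted throughout.

## I. SETUP AND PROCEDURE

We use the model of Ref. [3]. A particle takes ways 1 and 2 with amplitudes $\sqrt{w_1}$ and $\sqrt{w_2}$, where $w_1\ge w_2>0$. Thus $P=w_1-w_2$, and the visibility without a marker is $V_0=2\sqrt{w_1w_2}=\cos\theta_0$. The WWM starts in the state $\rho=\sum_j\lambda_j|e_j\rangle\langle e_j|$ and undergoes a unitary $U_1$ or $U_2$, depending on the way. Only $U=U_1^\dagger U_2$ matters:

$$V=V_0\,|\mathrm{Tr}\,U\rho|,\qquad D=\|w_1\rho-w_2U\rho U^\dagger\|_1 .\tag{6}$$

A partially coherent input multiplies $V$ by a fixed factor and leaves $D$ unchanged, so it needs no separate treatment.

Choose the overall phase of $U$ so that $\mathrm{Tr}\,U\rho\ge0$. Let $Z$ be the sign of $w_1\rho-w_2U\rho U^\dagger$, taken as $+1$ on the kernel. This observable is the optimal bet on the way. Let $k_\pm$ be the multiplicities of its eigenvalues $\pm1$, and put $k=\min(k_+,k_-)$.

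We bound all positive combinations of $V$ and $D$. For $a=\cos\eta$ and $b=\sin\eta$ with $0<\eta<\pi/2$, define

$$H=\tfrac12aV_0(U+U^\dagger)+b\,(w_1Z-w_2U^\dagger ZU),\tag{7}$$

with eigenvalues $h_1\ge\dots\ge h_d$. The trace inequality for two Hermitian matrices [10] gives

$$aV+bD=\mathrm{Tr}\,\rho H\le\sum_j\lambda_jh_j .\tag{8}$$

The task is to constrain the $h_j$ jointly. We use two standard facts about unitary matrices.

*Two reflections.* Let $M$ be a traceless Hermitian unitary on $\mathbb C^{2d}$, let $W:\mathbb C^d\to\mathbb C^{2d}$ be an isometry, and put $R=2WW^\dagger-1$. If $W^\dagger MW$ has eigenvalues $\cos\gamma_j$ with $0\le\gamma_j\le\pi$, then $MR$ has eigenvalues $e^{\pm i\gamma_j}$. This is the CS decomposition [10]: in a suitable orthonormal basis, $R$ is a direct sum of $d$ blocks $\sigma_z$, and $M$ is the direct sum of the blocks $\sigma_z\cos\gamma_j+\sigma_x\sin\gamma_j$.

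*Sums of eigenphases.* For a unitary $G$, let $\ell(G)$ be the sum of its eigenphases, each taken in $[0,2\pi)$. Then

$$\ell(G_1G_2)\le\ell(G_1)+\ell(G_2).\tag{9}$$

The proof is a familiar monotonicity argument (compare Ref. [11]). Write $G_2=e^{iX}$ with $X\ge0$ and $\mathrm{Tr}\,X=\ell(G_2)$. The analytic unitary family $G_1e^{itX}$ has analytic eigenphases $\omega_n(t)$ and orthonormal eigenvectors $v_n(t)$ [12], and $\dot\omega_n=\langle v_n|X|v_n\rangle\ge0$. Start with $\omega_n(0)\in[0,2\pi)$. The numbers $\omega_n(1)$ are then nonnegative and sum to $\ell(G_1)+\mathrm{Tr}\,X$. Reducing them modulo $2\pi$ cannot increase that sum.

## II. RESULTS

### A. Wave-particle duality for pure states

It is convenient to write

$$x(\theta)=\cos(\theta-\eta)=a\cos\theta+b\sin\theta,\qquad y(\theta)=\cos(\theta+\eta)=a\cos\theta-b\sin\theta .\tag{10}$$

For a unit vector $\psi$, define $\theta\in[\theta_0,\pi/2]$ by $\cos\theta=V_0|\langle\psi|U|\psi\rangle|$. The operator $w_1|\psi\rangle\langle\psi|-w_2U|\psi\rangle\langle\psi|U^\dagger$ has trace norm $\sin\theta$. This is the known equality in Eq. (1) for pure markers [3]. It gives $\langle\psi|H|\psi\rangle\le x(\theta)$, and hence

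$$h_1\le1\quad\text{always},\qquad h_1\le x(\theta_0)\quad\text{if }\eta\le\theta_0 .\tag{11}$$

Inserting $h_j\le1$ into Eq. (8) reproduces Eq. (1). The improvement for mixed states arises because the $h_j$ cannot all be large at once.

### B. Wave-particle duality for mixed states

We prove Eq. (4) and its sharpness in five steps.

*Step 1: Bounds on single eigenvalues.* On the $k_+$-dimensional subspace where $U^\dagger ZU=1$, every expectation value of $H$ is at most $aV_0+bP=x(\theta_0)$. On the $k_-$-dimensional subspace where $Z=-1$, every expectation value is at most $aV_0-bP=y(\theta_0)\le x(\theta_0)$. One of these subspaces has dimension $d-k$, and the second has dimension at least $k$. The min-max principle gives

$$h_{k+1}\le x(\theta_0),\qquad h_{d+1-k}\le y(\theta_0)\quad(\text{the latter if }k\ge1).\tag{12}$$

*Step 2: A counting inequality.* Let $N(t)$ be the number of eigenvalues of $H$ strictly greater than $t$. We claim that

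$$N\big(x(\theta)\big)+N\big(y(\theta)\big)\le d\qquad\text{for }\theta_0\le\theta<\eta .\tag{13}$$

On the joint space of way and marker, define

$$M=a\,\sigma_x\otimes1+b\,\sigma_z\otimes Z,\qquad W\psi=\begin{pmatrix}\sqrt{w_1}\,\psi\\ \sqrt{w_2}\,U\psi\end{pmatrix},\qquad R=2WW^\dagger-1 .$$

The two terms of $M$ anticommute, so $M^2=1$. Also $\mathrm{Tr}\,M=0$ and $W^\dagger MW=H$. The eigenphases of $MR$ are therefore $\pm\gamma_j$, where $h_j=\cos\gamma_j$.

Now factor $MR=AB$, with

$$A=M(\sigma_z\otimes1)=b\,1\otimes Z-ia\,\sigma_y\otimes1,\qquad
B=(\sigma_z\otimes1)R=\begin{pmatrix}P&V_0U^\dagger\\-V_0U&P\end{pmatrix}.$$

The eigenphases of $A$ are $\pm(\pi/2-\eta)$, each $k_+$ times, and $\pm(\pi/2+\eta)$, each $k_-$ times. Those of $B$ are $\pm(\pi/2-\theta_0)$, each $d$ times. Neither list depends on $U$.

We compare $A$ and $B$ with the $2\times2$ unitaries

$$A_0=e^{i\eta}\,i\sigma_z,\qquad B_0=\sin\theta_0+i\cos\theta_0\;\mathbf n\cdot\boldsymbol\sigma ,$$

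where $\mathbf n$ is a real unit vector with $n_z=-\cos\theta/\cos\theta_0$. Such a vector exists because $\theta\ge\theta_0$. The eigenphases of $A_0$ are $\eta\pm\pi/2$, and those of $B_0$ are $\pm(\pi/2-\theta_0)$. The matrix $i\sigma_zB_0$ belongs to SU(2) and has trace $2\cos\theta$, so the eigenphases of $A_0B_0$ are $\eta\pm\theta$.

Apply Eq. (9) to $A\otimes A_0^*$ and $B\otimes B_0^*$, where the star denotes entrywise complex conjugation. Their product is $MR\otimes(A_0B_0)^*$.

Each of these three matrices has the form $G\otimes G_0^*$. Its $4d$ eigenphases are the differences between the listed phases of $G$ and those of $G_0$, and all these differences lie in $(-2\pi,2\pi)$. The listed phases of $G$ sum to zero. If those of $G_0$ sum to $\Sigma$, and $\nu$ of the differences are negative, then

$$\ell(G\otimes G_0^*)=-2d\,\Sigma+2\pi\nu .\tag{14}$$

The three values of $\Sigma$ are $2\eta$, $0$, and $2\eta$, so these terms cancel in Eq. (9). What remains is $\nu_{AB}\le\nu_A+\nu_B$.

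For $A$, the differences are as follows.

| Phase of $A$ | Multiplicity | Minus $(\eta+\pi/2)$ | Minus $(\eta-\pi/2)$ |
|---|---|---|---|
| $\pi/2-\eta$ | $k_+$ | $-2\eta$ | $\pi-2\eta$ |
| $\eta-\pi/2$ | $k_+$ | $-\pi$ | $0$ |
| $\pi/2+\eta$ | $k_-$ | $0$ | $\pi$ |
| $-\pi/2-\eta$ | $k_-$ | $-\pi-2\eta$ | $-2\eta$ |

Thus $\nu_A=2k_++2k_-=2d$. For $B$, the differences are $0$, which occurs $2d$ times, and $\pm(\pi-2\theta_0)$, which occur $d$ times each. Thus $\nu_B=d$.

For the product, note that $0<\eta-\theta\le\eta+\theta<\pi$. All $2d$ differences $-\gamma_j-(\eta\pm\theta)$ are negative. The difference $\gamma_j-(\eta-\theta)$ is negative exactly when $h_j>x(\theta)$, and $\gamma_j-(\eta+\theta)$ is negative exactly when $h_j>y(\theta)$. Hence

$$2d+N\big(x(\theta)\big)+N\big(y(\theta)\big)=\nu_{AB}\le3d ,$$

which is Eq. (13).

*Step 3: Pairing the eigenvalues.* For each $j\le k$ there is an angle $\theta_j\in[\theta_0,\pi/2]$ such that

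$$h_j\le x(\theta_j),\qquad h_{j'}\le y(\theta_j).\tag{15}$$

If $\eta\le\theta_0$, Eqs. (11) and (12) show that $\theta_j=\theta_0$ works.

If $\eta>\theta_0$, let $\theta_j$ be the smallest angle in $[\theta_0,\eta]$ with $h_j\le x(\theta_j)$. It exists because $x(\eta)=1$. When $\theta_j=\theta_0$, the second inequality follows from Eq. (12), since $j'\ge d+1-k$. Otherwise, every $\theta\in[\theta_0,\theta_j)$ has $N(x(\theta))\ge j$. Equation (13) then gives $N(y(\theta))\le d-j$, which means $h_{j'}\le y(\theta)$. Letting $\theta\to\theta_j$ proves Eq. (15).

*Step 4: The duality relation.* In Eq. (8), use Eq. (15) for the $k$ outer pairs and Eq. (12) for the remaining eigenvalues:

$$aV+bD\le m_k\,x(\theta_0)+\sum_{j\le k}\big[\lambda_j\,x(\theta_j)+\lambda_{j'}\,y(\theta_j)\big]=a\,\mathcal V(k,\theta)+b\,\mathcal D(k,\theta).\tag{16}$$

The angles may depend on $\eta$, but $k$ does not.

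Let $C_k$ be the set of points in the plane that are componentwise no larger than some $(\mathcal V(k,\theta),\mathcal D(k,\theta))$. This set is closed. It is also convex, because $\mathcal V$ is linear and $\mathcal D$ is concave in the variables $\cos\theta_j\in[0,V_0]$.

A point outside $C_k$ is strictly separated from it by a line whose normal $(a,b)$ has nonnegative components. Equation (16) excludes such a line for $a,b>0$, and by continuity also for $a=0$ or $b=0$. Therefore $(V,D)\in C_k$, which proves Eq. (4).

*Step 5: Attainment.* Given $(k,\theta)$, let $U$ be a real rotation by $\varphi_j$ in each plane spanned by $e_j$ and $e_{j'}$, $j\le k$, where $V_0\cos\varphi_j=\cos\theta_j$. Let $U$ be the identity on the remaining eigenvectors. Its visibility is $\mathcal V(k,\theta)$.

In the $j$th plane, $w_1\rho-w_2U\rho U^\dagger$ has the eigenvalues $\frac12(PS_j\pm\Delta_j\sin\theta_j)$. That plane contributes at least $\Delta_j\sin\theta_j$ to $D$, and the remaining eigenvectors contribute $m_kP$. Thus $D\ge\mathcal D(k,\theta)$.

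Now fix $V\in[0,V_0]$ and take a maximizer in Eq. (4). Raising its angles continuously lowers $\mathcal V$ and does not lower $\mathcal D$. If $\mathcal V$ reaches $V$, the rotation just described attains the bound.

Otherwise all angles reach $\pi/2$ while $V<m_kV_0$, and $D_{\max}(V)=m_kP+\sum_{j\le k}\Delta_j$. Consider all unitaries that map the span of $e_1,\dots,e_k$ onto the span of $e_{d+1-k},\dots,e_d$. Let $\Pi$ project onto the latter span. For each such unitary,

$$D\ge\mathrm{Tr}\big[(1-2\Pi)(w_1\rho-w_2U\rho U^\dagger)\big]=P+2\sum_{j\le k}(w_2\lambda_j-w_1\lambda_{j'})=D_{\max}(V).$$

These unitaries form a connected set. It contains the rotation with all $\varphi_j=\pi/2$, whose visibility is $m_kV_0$. It also contains a cyclic shift of the $e_j$ without fixed points, whose visibility is zero; shift by $-k$, or by $1$ if $k=0$. Some member therefore has visibility exactly $V$. This completes the proof.

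The boundary is explicit. For fixed $k$, maximizing $\mathcal V+t\mathcal D$ separately in each angle gives

$$\tan\theta_j=\max\{\tan\theta_0,\ t\,\Delta_j/S_j\},\qquad t\ge0 .\tag{17}$$

As $t$ increases, Eqs. (3) and (17) trace a curve, which we continue horizontally from its limit point to $V=0$. The function $D_{\max}$ is the upper envelope of these $\lfloor d/2\rfloor+1$ curves. For $d=2$ this gives $D_{\max}=\max\{P,(\lambda_1-\lambda_2)\sqrt{1-V^2}\}$. That special case also follows directly from known Bloch-vector formulas (see, e.g., Ref. [9]).

Equation (4) also identifies the markers for which Eq. (1) is sharp. *Equality in Eq. (1) at a visibility $V<V_0$ is possible if and only if $\mathrm{rank}\,\rho\le d/2$.*

To see this, view $(\mathcal V,\mathcal D)$ as a sum of vectors whose lengths are at most $m_k$ and $S_j$. These numbers add up to one. Equality in Eq. (1) forces $(\mathcal V,\mathcal D)=(V,D)$, with every nonzero summand of full length and parallel to $(V,D)$. For $V<V_0$ this requires $m_k=0$ and $\Delta_j=S_j$, so the rank is at most $k$. Conversely, if the rank is at most $d/2$, then $k=\lfloor d/2\rfloor$ with equal angles reaches every point $(\cos\theta,\sin\theta)$ with $\theta\in[\theta_0,\pi/2]$.

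### C. Symmetric interferometers

For $P=0$, a pair with $\theta_j=0$ contributes just as if it were left unrotated. We may therefore take $k=\lfloor d/2\rfloor$. Maximizing Eq. (16) over the angles shows that Eq. (4) is equivalent to

$$aV+bD\le\frac12\sum_{j=1}^d\sqrt{a^2(\lambda_j+\lambda_{j'})^2+b^2(\lambda_j-\lambda_{j'})^2}\qquad\text{for all }a,b\ge0 .\tag{18}$$

The unit circle of Eq. (1) is thus replaced by a Minkowski sum of ellipses, one for each pair of eigenvalues.

To obtain Eq. (5), apply the Cauchy-Schwarz inequality twice:

$$\mathcal D^2\le s^2\sum_{j\le k}S_j\sin^2\theta_j=s^2\Big(1-m_k-\sum_{j\le k}S_j\cos^2\theta_j\Big)\le s^2(1-\mathcal V^2).$$

The choice $\theta_j=\epsilon\Delta_j/S_j$ gives $\mathcal D=\epsilon s^2+O(\epsilon^3)$ and $1-\mathcal V^2=\epsilon^2s^2+O(\epsilon^4)$. Hence $s$ is optimal. It is smaller than one whenever $\mathrm{rank}\,\rho>d/2$.

As an example, consider markers with degree of polarization $p$. For a single two-level system, $s=p$, and the largest distinguishability $D=p$ requires $V=0$. For two independent copies coupled jointly to the way,

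$$S_1=\frac{1+p^2}{2},\qquad \Delta_1=p,\qquad S_2=\frac{1-p^2}{2},\qquad \Delta_2=0 .$$

The largest distinguishability is still $p$, but it is now compatible with every $V\le(1-p^2)/2$. At the value $p=0.65$ used in Ref. [4], the second copy permits $D=0.65$ together with $V\approx0.29$. At that visibility Eq. (1) would allow $D\approx0.96$.

### D. Non-erasing quantum erasure

We keep $P=0$. Measuring the WWM in the eigenbasis of $U$ sorts the particles into subensembles of unit visibility, whatever $\rho$ may be [4]; see Refs. [13,14] for the quantitative theory of erasure. The gain in squared visibility is $1-V^2$. For a pure marker this equals $D^2$, so we call $E=1-V^2-D^2$ the *non-erasing part* of the gain.

Equation (4) gives the smallest $E$ at each visibility. The largest follows from a reverse duality relation:

$$D\ge D_{\min}(V)\equiv\begin{cases}\sqrt{(\lambda_1-\lambda_2)^2-(V+1-\lambda_1-\lambda_2)^2},&V<2\lambda_1-1,\\[2pt]0,&V\ge2\lambda_1-1 .\end{cases}\tag{19}$$

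This bound, too, is attained at every $V$.

For the proof, suppose $\delta\equiv2\lambda_1-1-V>0$. Choose the phase of $U$ so that $c=\langle e_1|U|e_1\rangle\ge0$. If $c=1$, then $V\ge\lambda_1-(1-\lambda_1)$, contrary to assumption. So $c<1$, and with $r=\sqrt{1-c^2}$ we can write

$$Ue_1=c\,e_1+r f_1,\qquad U^\dagger e_1=c\,e_1+r f_2 ,$$

where $f_1$ and $f_2$ are unit vectors orthogonal to $e_1$. Put

$$\mu=\tfrac12\big(\langle f_1|\rho|f_1\rangle+\langle f_2|\rho|f_2\rangle\big)\le\lambda_2,\qquad g=\lambda_1-\mu\ge\lambda_1-\lambda_2 .$$

Let $T$ be the compression of $U$ to the orthogonal complement of $e_1$. On that space,

$$(T^\dagger T)^{1/2}=1-(1-c)|f_2\rangle\langle f_2|,\qquad (TT^\dagger)^{1/2}=1-(1-c)|f_1\rangle\langle f_1| .$$

By the polar decomposition and the Cauchy-Schwarz inequality, $|\langle e_j|T|e_j\rangle|$ is at most the average of the expectation values of these two operators. Summing over $j\ge2$ with weights $\lambda_j$ gives

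$$V\ge\lambda_1c-\big[1-\lambda_1-(1-c)\mu\big],\qquad\text{that is,}\qquad\delta\le(1-c)\,g .\tag{20}$$

The observable $Y=(|e_1\rangle\langle e_1|-U|e_1\rangle\langle e_1|U^\dagger)/r$ has norm one. Therefore

$$D\ge\tfrac12\mathrm{Tr}\,Y(\rho-U\rho U^\dagger)=r\,g .\tag{21}$$

With $u=(1-c)g$, Eq. (21) reads $D^2\ge u(2g-u)$. The right side increases with $u$ on $[0,g]$, and $\delta\le u\le g$. Hence

$$D^2\ge\delta(2g-\delta)\ge\delta\,[2(\lambda_1-\lambda_2)-\delta],$$

which is Eq. (19).

For equality when $V<2\lambda_1-1$, take $U=c\,\sigma_z+r\,\sigma_x$ on the span of $e_1,e_2$ and $U=-1$ elsewhere, with $c=(V+1-\lambda_1-\lambda_2)/(\lambda_1-\lambda_2)$. This coupling has visibility $V$ and $D=(\lambda_1-\lambda_2)r$. For the other visibilities, take $U$ diagonal in the basis $e_j$. Then $D=0$, and $|\sum_j\lambda_je^{i\phi_j}|$ takes every value between $\max(0,2\lambda_1-1)$ and $1$.

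Together, Eqs. (4), (5), and (19) give

$$(1-s^2)(1-V^2)\ \le\ 1-V^2-D_{\max}^2\ \le\ E\ \le\ 1-V^2-D_{\min}^2 ,\tag{22}$$

and the last two inequalities are sharp at every $V$. If the rank of the marker exceeds $d/2$, every such eraser with $V<1$ is partly non-erasing. The entirely non-erasing case $V=D=0$ is possible exactly when $\lambda_1\le\frac12$. For $d>2$ it does not require a completely mixed marker.

## III. DISCUSSION

For a symmetric interferometer with a two-level marker, our bounds become

$$s^2-V^2\le D^2\le s^2(1-V^2),\qquad s^2=2\,\mathrm{Tr}\rho^2-1 .$$

The theoretical curve $V^2+D^2=2\,\mathrm{Tr}\rho^2-1$ of Ref. [4] is the lower boundary. For a mixed marker, the half-wave plate used there gives the least WW information possible at each visibility it reaches. The upper boundary is reached by rotating the Stokes vector through a variable angle about a perpendicular axis.

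The relation also bounds noisy couplings. One includes the environment in the marker and notes that discarding it cannot raise $D$. For $P=0$, a completely mixed environment of dimension $n$ is of no help. It replaces each $\lambda_j$ by $n$ copies of $\lambda_j/n$, which leaves the right side of Eq. (18) unchanged. Empty levels do help: enough of them make the rank at most $d/2$ and restore Eq. (1). Thus $d$ must count all levels that the coupling can reach.

The pairing of large with small eigenvalues is known in two limiting cases. It maximizes the trace distance on a unitary orbit [15], which is the end $V=0$ of the symmetric curve. Fiderer, Fraïsse, and Braun [16] showed that it maximizes the quantum Fisher information, and their optimum for a generator with eigenvalues $\pm1$ in equal numbers is $4s^2$. This corresponds to the end $V\to1$. Equation (4) supplies the whole curve between these limits and extends it to every predictability.

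Mathematically, Eq. (13) is an inequality for the eigenvalues of a product of unitary matrices. The general theory of such inequalities is due to Agnihotri and Woodward [17] and Belkale [18], and comparison with a small auxiliary triple of unitaries is in the spirit of Ref. [19]. The proof given here uses none of their theorems.

Two questions are not settled here. One is the smallest distinguishability when $P>0$. The other is the analogue of Eq. (4) for more than two ways.

---

[1] W. K. Wootters and W. H. Zurek, Phys. Rev. D **19**, 473 (1979).

[2] G. Jaeger, A. Shimony, and L. Vaidman, Phys. Rev. A **51**, 54 (1995).

[3] B.-G. Englert, Phys. Rev. Lett. **77**, 2154 (1996).

[4] P. D. D. Schwindt, P. G. Kwiat, and B.-G. Englert, Phys. Rev. A **60**, 4285 (1999); arXiv:quant-ph/9908072.

[5] J. Martínez-Linares and D. A. Harmin, "Quality of a which-way detector," arXiv:quant-ph/0306057.

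[6] J. Martínez-Linares, "Hierarchy of inequalities for quantitative duality," arXiv:0706.3902.

[7] N.-L. Liu, L. Li, S. Yu, and Z.-B. Chen, Phys. Rev. A **79**, 052108 (2009).

[8] N. Abe and K. Edamatsu, "Wave-particle duality of unpolarized photons," arXiv:2605.25738.

[9] M. A. Siddiqui, "Path-distinguishability gaps at fixed visibility in noisy qubit interferometers," arXiv:2610.33632.

[10] R. Bhatia, *Matrix Analysis* (Springer, New York, 1997), Chaps. III and VII.

[11] H. F. Chau and Y. T. Lam, "Elementary proofs of two theorems involving arguments of eigenvalues of a product of two unitary matrices," arXiv:1006.3978, and references therein.

[12] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, Berlin, 1976), Chap. II.

[13] G. Björk and A. Karlsson, Phys. Rev. A **58**, 3477 (1998).

[14] B.-G. Englert and J. A. Bergou, Opt. Commun. **179**, 337 (2000).

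[15] D. Markham, J. A. Miszczak, Z. Puchała, and K. Życzkowski, Phys. Rev. A **77**, 042111 (2008).

[16] L. J. Fiderer, J. M. E. Fraïsse, and D. Braun, Phys. Rev. Lett. **123**, 250502 (2019).

[17] S. Agnihotri and C. Woodward, Math. Res. Lett. **5**, 817 (1998).

[18] P. Belkale, Compositio Math. **129**, 67 (2001).

[19] P. Belkale, "Rigid local systems and the multiplicative eigenvalue problem," Ann. of Math. **195**, 911 (2022).
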